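\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathcal{R}_n}
\newcommand{\RS}{\mathcal{R}_n^{\circ}}
\newcommand{\Up}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Submodularity of root sums]{Submodularity of root sums under finite free convolution and the Leake--Ryder conjecture away from concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leake and Ryder conjectured in 2018 that the sum of the $k$ largest roots of a real-rooted polynomial is submodular under finite free convolution. The conjecture concerns three polynomials $p,q,r$. We prove it for all $k$ when the roots of $r$ are not concentrated at the scale of the roots of $p$ and $q$. We also prove it at every index where $r$ has a sufficiently large gap. The inequalities have no error term, and the constants in the hypotheses do not depend on the degree. The general case is left open.
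\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite free convolution and the Leake--Ryder conjecture}
Fix $n\geq 2$ and write $D=d/dx$. A monic polynomial $p$ of degree $n$ can be written uniquely as $p=\hat p(D)x^n$ with $\deg\hat p\leq n$. The \emph{finite free convolution} of two such polynomials is
\[
p\boxplus q:=\hat p(D)\hat q(D)x^n .
\]
Walsh \cite{Wa} showed that this operation preserves the set $\RR$ of monic real-rooted polynomials of degree $n$. It computes the expected characteristic polynomial of a sum of two randomly rotated Hermitian matrices \cite{MSS}, and it is the zero-temperature limit of the $\beta$-addition of spectra, which comes from the theory of Jack polynomials \cite{GM}.

Marcus, Spielman and Srivastava proved an inequality for the largest root of $(1-aD)(p\boxplus q)$ in \cite{MSS}, and used it to construct bipartite Ramanujan graphs of all sizes \cite{MSS4}. Leake and Ryder \cite{LR} recognized this inequality as an instance of submodularity. For $p\in\RR$, let $\la_1(p)\geq\dots\geq\la_n(p)$ be its roots and put $S_k(p):=\la_1(p)+\dots+\la_k(p)$.

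\begin{conj}[\cite{LR}]\label{conj}
For all $p,q,r\in\RR$ and $1\leq k\leq n$,
\begin{equation}\label{eq LR}
S_k(p\boxplus q\boxplus r)+S_k(r)\leq S_k(p\boxplus r)+S_k(q\boxplus r).
\end{equation}
\end{conj}

Equality holds for $k=n$, so the conjecture asserts a majorization between two sums of root vectors. The main theorem of \cite{LR} is the case $k=1$, which gives the inequality of \cite{MSS} when $r=(1-aD)x^n$ with $a>0$. The case $k=n-1$ follows by the reflection $x\mapsto -x$. The case $r=x^n$ is also proved in \cite{LR}, using hyperbolic polynomials.

We do not prove Conjecture~\ref{conj} in full. We prove it in two regimes in which the degree $n$, the index $k$ and the multiplicities of the roots of $p$ and $q$ are unrestricted. Throughout the paper
\[
c:=10^{-7}.
\]
This value is far from optimal. What matters is that it depends on neither $n$ nor $k$.

\subsection{First main result: submodularity away from concentration}
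Let $p\in\RR$ and let $\bar\la$ be the mean of its roots. The \emph{variance}, the \emph{radius} and the \emph{Cauchy transform} of $p$ are
\[
\sigma(p)^2:=\frac1n\sum_i(\la_i(p)-\bar\la)^2,\qquad
\rad(p):=\max_i|\la_i(p)-\bar\la|,\qquad
\mathcal G_p(z):=\frac{p'(z)}{n\,p(z)} .
\]
If $\sigma(p)=0$ or $\sigma(q)=0$, then \eqref{eq LR} is an equality. We therefore always assume $\sigma(p),\sigma(q)>0$.

\begin{defi}
A polynomial is \emph{$\delta$-divisible} if it is the convolution of one or more elements of $\RR$ of radius at most $\delta$.
\end{defi}

In particular, every $p\in\RR$ is $\rad(p)$-divisible.

\begin{thm}[First main result]\label{thm main}
Let $p,q,r\in\RR$, where $p$ is $\delta_p$-divisible and $q$ is $\delta_q$-divisible. Suppose that, for both $h=p$ and $h=q$,
\begin{equation}\label{eq hyp}
|\mathcal G_r(z)|\leq \frac{c}{\delta_h}\qquad\text{whenever}\qquad \im z\geq \frac{c\,\sigma(h)^2}{\delta_h}.
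\end{equation}
Then \eqref{eq LR} holds for all $k$.
\end{thm}

The hypothesis can be checked by counting roots, and it is automatic when $p$ and $q$ are convolutions of many small factors.

\begin{cor}\label{cor main}
Let $p,q,r\in\RR$, where $p$ is $\delta_p$-divisible and $q$ is $\delta_q$-divisible. Then \eqref{eq LR} holds for all $k$ if each $h\in\{p,q\}$ satisfies one of the following conditions.
\begin{enumerate}
\item Every closed interval of length $\delta_h$ contains at most a proportion $c^3\sigma(h)^2/(8\delta_h^2)$ of the roots of $r$, counted with multiplicity.
\item $\delta_h\leq c\,\sigma(h)$.
\end{enumerate}
\end{cor}

For example, suppose that the root distributions of $r_n\in\RR$ converge to a probability measure without atoms. Let $p_n,q_n\in\RR$ have uniformly bounded roots and variances bounded away from zero. By (1), there are $\tau_0>0$ and $n_0$ such that, after the roots of $p_n$ and $q_n$ are multiplied by any factors in $(0,\tau_0]$, all the inequalities \eqref{eq LR} hold for every $n\geq n_0$.

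When $r$ is regular at the microscopic scale, the variances of $p$ and $q$ play no role. We call $e^{-TD^2/2}x^n$, for $T>0$, a \emph{Hermite polynomial}. Its variance is $(n-1)T$.

\begin{thm}\label{thm regular}
Let $p,q,r\in\RR$, where $p$ and $q$ are $\delta$-divisible. Then \eqref{eq LR} holds for all $k$ in each of the following cases.
\begin{enumerate}
\item The roots of $r$ are simple, and $\sum_{j\neq i}|\la_i(r)-\la_j(r)|^{-1}\leq cn/\delta$ for every $i$.
\item $r=r_0\boxplus H$, where $r_0\in\RR$ is arbitrary and $H$ is a Hermite polynomial with $\sigma(H)\geq\delta/c$.
\end{enumerate}
\end{thm}

\subsection{Second main result: submodularity across a gap}
The next theorem treats one index at a time. It allows $r$ to have roots of any multiplicity.

\begin{thm}[Second main result]\label{thm gap}
Let $p,q,r\in\RR$, let $1\leq k<n$, and put $g:=\la_k(r)-\la_{k+1}(r)$. If $\rad(p)\leq cg$ and $\rad(q)\leq cg$, then
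\[
0\leq S_k(p\boxplus r)+S_k(q\boxplus r)-S_k(p\boxplus q\boxplus r)-S_k(r)
\leq \frac{3k(n-k)}{(n-1)^2}\cdot\frac{\sigma(p)^2\sigma(q)^2}{g^3}.
\]
\end{thm}

The upper bound stays bounded as $n$ grows, even when $k$ is proportional to $n$. After division by $n$, the inequality \eqref{eq LR} thus becomes an equality in the limit $n\to\infty$. In this regime its sign cannot be read off from the limiting free convolution.

\subsection{Third main result: a formula for the mixed derivative of a root}
All the statements above rest on one identity. For a monic polynomial $f$ with simple complex roots $\la_1,\dots,\la_n$, we write
\[
\la_{ij}:=\la_i-\la_j,\qquad f_i:=\frac{f}{x-\la_i},\qquad f_{ij}:=\frac{f}{(x-\la_i)(x-\la_j)} .
\]
To a polynomial $A(z)$ we attach the \emph{weights}
\[
w^A_{ij}(f):=-\frac{\big(A''(D)f_{ij}\big)(\la_i)}{f_{ij}(\la_i)},\qquad i\neq j .
\]

\begin{thm}\label{thm formula}
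Let $A,B$ be polynomials with $A(0)=B(0)=0$, and let $\la_i(s,t)$ be the root of $e^{sA(D)+tB(D)}f$ near $\la_i$. Then, at $s=t=0$,
\[
\partial_s\partial_t\la_i=-\sum_{j\neq i}\frac{w^A_{ij}w^B_{ji}+w^B_{ij}w^A_{ji}}{\la_{ij}^3}.
\]
Consequently, for every $I\subseteq\{1,\dots,n\}$,
\begin{equation}\label{eq cut}
\partial_s\partial_t\sum_{i\in I}\la_i=-\sum_{i\in I,\ j\notin I}\frac{w^A_{ij}w^B_{ji}+w^B_{ij}w^A_{ji}}{\la_{ij}^3}.
\end{equation}
\end{thm}

For $A=B=-z^2/2$ all weights equal $1$, and this is Calogero's equation for the zeros of a solution of the heat equation \cite{Ca}. Our proof represents the roots as eigenvalues of a matrix depending linearly on $s$ and $t$. This representation is a special case of the correspondence between the KP and Calogero--Moser hierarchies \cite{Sh,Wi}. Second derivatives of the roots of $p\boxplus q$, in other coordinates, are also used in the proof of the finite free Stam inequality, see \cite{FP}.

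By \eqref{eq cut}, the inequality \eqref{eq LR} follows if $\hat p(D)$ and $\hat q(D)$ can be reached from the identity by flows that keep the roots real and the weights nonnegative. The flow $\hat p(D)^s$ need not keep the roots real. We therefore spend half of the variance of $p$ on the heat flow, and only then apply the rest of the operator. The heat flow separates the roots, and we show that the remaining flow then has positive weights. This use of a dominant quadratic term is similar in spirit to superconvergence in free probability \cite{BV}.

\subsection{Outline of the paper}
Section~\ref{sec prelim} recalls two classical theorems and bounds the coefficients of $\log\hat p$. Section~\ref{sec flows} contains the proof of Theorem~\ref{thm formula} and a maximum principle. Positivity of the weights is established in Section~\ref{sec positivity}, and the smoothing effect of the heat flow in Section~\ref{sec smoothing}. The remaining results are proved in Section~\ref{sec proofs}.

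\section{Notation and preliminaries}\label{sec prelim}

We denote by $\RS\subset\RR$ the set of polynomials with simple roots, by $e_m$ the elementary symmetric polynomials, and by $\ii$ the imaginary unit.

\subsection{Location of zeros}
Both of the following theorems can be found in \cite[Chapters 3 and 5]{RS}.

\begin{thm}[Grace--Walsh--Szeg\H{o}]\label{thm GWS}
Let $F$ be a symmetric polynomial of degree at most one in each of $n$ variables. If $\zeta_1,\dots,\zeta_n$ lie in a closed disc, then $F(\zeta_1,\dots,\zeta_n)=F(\zeta,\dots,\zeta)$ for some $\zeta$ in that disc.
\end{thm}

\begin{thm}[Walsh]\label{thm Walsh}
Let $f,h$ be monic complex polynomials of degree $n$, and let $C$ be a disc or a half-plane containing the roots of $f$. Then every root of $f\boxplus h$ lies in $\zeta+C$ for some root $\zeta$ of $h$.
\end{thm}

\subsection{The logarithm of the symbol}
Translating the roots of $p$ or $q$ changes both sides of \eqref{eq LR} by the same amount. We may thus assume that $p$ and $q$ are \emph{centered}, meaning that their roots sum to zero.

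Let $A_p$ be the Taylor polynomial of order $n$ of $\log\hat p$ at the origin. Its coefficients are, up to normalization, the finite free cumulants of \cite{AP}. We have
\[
p\boxplus f=e^{A_p(D)}f,\qquad A_{p\boxplus q}=A_p+A_q .
\]
Put $v_p:=\sigma(p)^2/(n-1)$.

\begin{lem}\label{lem symbol}
If $p$ is centered and $\delta$-divisible, then $A_p(0)=A_p'(0)=0$ and
\[
-A_p''(z)=v_p\sum_{m=0}^{n-2}a_mz^m,\qquad\text{where } a_0=1 \text{ and } |a_m|\leq\Big(\frac{2^{10}\delta}{n}\Big)^m .
\]
\end{lem}

\begin{proof}
Both $A_p$ and $v_p$ are additive under $\boxplus$, and the factors of $p$ can be taken centered. So we may assume that the roots $b_1,\dots,b_n$ of $p$ lie in $[-\delta,\delta]$. We have $\hat p(z)=F(b_1z,\dots,b_nz)$, where
\[
F(\zeta_1,\dots,\zeta_n):=\sum_{m=0}^n(-1)^m\frac{(n-m)!}{n!}\,e_m(\zeta_1,\dots,\zeta_n).
\]
In particular $\hat p(z)=1-v_pz^2/2+O(z^3)$.

On the diagonal, $F(-u,\dots,-u)=\sum_{m\leq n}u^m/m!$. For $|u|\leq n/4$, the bound $n!\geq(n/e)^n$ gives
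\[
\Big|1-e^{-u}\sum_{m\leq n}\frac{u^m}{m!}\Big|
=\frac1{n!}\Big|\int_0^ue^{-y}y^n\,dy\Big|
\leq\frac{e^{n/4}(n/4)^{n+1}}{(n+1)!}
\leq\frac14\Big(\frac{e^{5/4}}4\Big)^n<1 .
\]
By Theorem~\ref{thm GWS}, $F$ does not vanish when all $|\zeta_l|\leq n/4$.

Suppose now that all $|\zeta_l|\leq n/8$. Adding $u$ to both $\zeta_i$ and $\zeta_j$ turns $F$ into a polynomial of degree at most two in $u$, with no zero in $|u|\leq n/8$. Its coefficient of $u^2$ is $\partial_i\partial_jF$. Hence $|\partial_i\partial_jF|\leq 64|F|/n^2$.

By symmetry, $\partial_iF-\partial_jF=(\zeta_j-\zeta_i)\partial_i\partial_jF$. Take $\zeta_l=b_lz$. Since $\sum_l\zeta_l=0$,
\[
z\hat p'(z)=\sum_i\zeta_i\partial_iF
=\frac1n\sum_{i<j}(\zeta_i-\zeta_j)(\partial_iF-\partial_jF)
=-\frac{z^2}n\sum_{i<j}(b_i-b_j)^2\,\partial_i\partial_jF .
\]
As $\sum_{i<j}(b_i-b_j)^2=n^2(n-1)v_p$, the function $\varphi(z):=-\hat p'(z)/(v_pz\hat p(z))$ is holomorphic and bounded by $64$ on $|z|\leq n/(8\delta)$, and $\varphi(0)=1$. For $m\geq1$, Cauchy's estimate gives
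\[
|a_m|=(m+1)\,\big|[z^m]\varphi\big|\leq 64(m+1)(8\delta/n)^m\leq(2^{10}\delta/n)^m.\qedhere
\]
\end{proof}

\section{Differential operators and the motion of roots}\label{sec flows}

The computations of this section all come from the commutation relation
\begin{equation}\label{eq comm}
\phi(D)\,x=x\,\phi(D)+\phi'(D),
\end{equation}
which holds on polynomials for every power series $\phi$.

\subsection{Proof of Theorem~\ref{thm formula}}
Let $\mathcal P$ be the space of polynomials of degree less than $n$, and let $\ell(h)$ be the coefficient of $x^{n-1}$ in $h\in\mathcal P$. For $f$ monic of degree $n$, multiplication by $x$ modulo $f$ is the operator
\[
Y_f\colon\mathcal P\to\mathcal P,\qquad Y_fh=xh-\ell(h)f .
\]
Its characteristic polynomial is $f$.

\begin{lem}\label{lem pencil}
If $A(0)=0$, then the characteristic polynomial of $Y_f-A'(D)$ on $\mathcal P$ is $e^{A(D)}f$.
\end{lem}

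\begin{proof}
The operator $E=e^{A(D)}$ is invertible on $\mathcal P$ and preserves $\ell$. By \eqref{eq comm},
\[
EY_fh=xEh+A'(D)Eh-\ell(h)Ef=Y_{Ef}Eh+EA'(D)h .
\]
Thus $Y_f-A'(D)=E^{-1}Y_{Ef}E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm formula}]
In the basis $f_1,\dots,f_n$ of $\mathcal P$, the operator $Y_f$ is diagonal with entries $\la_i$, and the $i$-th coordinate of $h$ is $h(\la_i)/f_i(\la_i)$. Let $X^A$ be the matrix of $-A'(D)$ in this basis. For $i\neq j$ we have $f_j=(x-\la_i)f_{ij}$ and $f_i(\la_i)=\la_{ij}f_{ij}(\la_i)$. So \eqref{eq comm} gives
\begin{equation}\label{eq entries}
X^A_{ij}=\frac{w^A_{ij}}{\la_{ij}}\quad(i\neq j),\qquad\text{while}\qquad
X^A_{ii}=-\frac{(A'(D)f_i)(\la_i)}{f_i(\la_i)} .
\end{equation}
By Lemma~\ref{lem pencil}, $\la_i(s,t)$ is an eigenvalue of $Y_f+X$, where $X=sX^A+tX^B$. The perturbation expansion of a simple eigenvalue reads
\begin{equation}\label{eq perturbation}
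\la_i(s,t)=\la_i+X_{ii}+\sum_{j\neq i}\frac{X_{ij}X_{ji}}{\la_{ij}}+O(\|X\|^3).
\end{equation}
The coefficient of $st$ gives the first formula. Its summand is antisymmetric in $(i,j)$, so the pairs inside $I$ cancel and \eqref{eq cut} follows.
\end{proof}

\subsection{A maximum principle}
For $f\in\RS$ and $m\in\{1,2\}$, define
\[
u^{(m)}_i:=\frac{f_i^{(m)}(\la_i)}{f_i(\la_i)},\qquad
L_m(f):=\max_i\big|u_i^{(m)}\big|^{1/m},\qquad
M(f):=\max\big(L_1(f),L_2(f)\big).
\]
The number $M(f)$ controls the distances between roots, because
\begin{equation}\label{eq mesh}
\sum_{j\neq i}\la_{ij}^{-2}=\big(u_i^{(1)}\big)^2-u_i^{(2)}\leq 2M(f)^2 .
\end{equation}

\begin{lem}\label{lem evolution}
Let $A(0)=0$. Along the flow $s\mapsto e^{sA(D)}f$, as long as the roots are simple,
\begin{equation}\label{eq evolution}
\frac{d}{ds}u_i^{(m)}=\sum_{j\neq i}\frac{w^A_{ij}}{\la_{ij}^2}\big(u_j^{(m)}-u_i^{(m)}\big).
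\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq perturbation}, the velocity of $\la_i$ is $V_i^A:=X^A_{ii}$, which we view as a function of $\la_1,\dots,\la_n$. Writing $f_i=(x-\la_j)f_{ij}$ in \eqref{eq entries} and using \eqref{eq comm}, we get
\[
V_i^A=-\frac{(A'(D)f_{ij})(\la_i)}{f_{ij}(\la_i)}+\frac{w^A_{ij}}{\la_{ij}} .
\]
Since $f_{ij}$ does not depend on $\la_j$, this gives $\partial V_i^A/\partial\la_j=w^A_{ij}/\la_{ij}^2$ for $j\neq i$. Moreover $V_i^A$ is invariant under a common translation of the roots, so $\sum_j\partial V_i^A/\partial\la_j=0$.

Now take $B=-z^{m+1}/(m+1)$, for which $V_i^B=u_i^{(m)}$. Along $e^{sA(D)+tB(D)}f$ we have
\[
\partial_sV_i^B=\partial_s\partial_t\la_i=\partial_tV_i^A=\sum_j\frac{\partial V_i^A}{\partial\la_j}V_j^B,
\]
and this is \eqref{eq evolution}.
\end{proof}

\begin{prop}\label{prop max}
Let $f\in\RS$ and let $A$ be a real polynomial with $A(0)=0$. Suppose that all the weights $w^A_{ij}(h)$ are positive for every $h\in\RS$ with $M(h)\leq M(f)$. Then $e^{sA(D)}f\in\RS$ for all $s\geq0$, and $L_1$ and $L_2$ do not increase along this flow.
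\end{prop}

\begin{proof}
Consider the set of $s_0\geq 0$ for which the conclusion holds on $[0,s_0]$. It contains $0$. It is closed, since \eqref{eq mesh} keeps the roots at distance at least $1/(\sqrt2M(f))$ from each other.

If $s_0$ belongs to this set, then the weights are positive at $s_0$. On a neighborhood of $s_0$ the roots stay real and simple and the weights stay positive. There, by \eqref{eq evolution}, $\max_iu_i^{(m)}$ does not increase and $\min_iu_i^{(m)}$ does not decrease. So the set is also open, and it equals $[0,\infty)$.
\end{proof}

For $A=-z^2/2$ all weights equal $1$. Hence Proposition~\ref{prop max} applies to the heat flow $e^{-sD^2/2}$ started at any $f\in\RS$.

\section{The positivity property}\label{sec positivity}

For centered $p$, we split the logarithm of the symbol as
\[
A_p=H_p+R_p,\qquad H_p(z):=-\frac{v_p}4z^2 .
\]
This section shows that Proposition~\ref{prop max} also applies to $R_p$, provided that $M(f)$ is small.

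\begin{thm}[Positivity property]\label{thm positivity}
Let $p$ be centered and $\delta$-divisible. If $f\in\RS$ and $M(f)\leq24cn/\delta$, then $w^{R_p}_{ij}(f)\geq v_p/4$ for all $i\neq j$.
\end{thm}

\subsection{Higher derivatives at a root}
For $f\in\RS$ and $z=x+\ii y$ with $y>0$, put
\[
G(z):=\frac{f'(z)}{f(z)},\qquad U(z):=-\im G(z)=\sum_j\frac{y}{|z-\la_j|^2}.
\]
We will use the elementary bounds and the partial fraction expansion
\begin{equation}\label{eq G}
|G'|\leq\frac Uy,\qquad|G''|\leq\frac{2U}{y^2},\qquad
\frac{f^{(m+1)}(z)}{f(z)}=(m+1)\sum_j\frac{u_j^{(m)}}{z-\la_j}\quad(m=1,2).
\end{equation}
Although $M(f)$ is defined by two derivatives only, it controls all of them.

\begin{lem}\label{lem derivatives}
For $f\in\RS$, $i\neq j$ and $m\geq1$, we have $\big|f_{ij}^{(m)}(\la_i)/f_{ij}(\la_i)\big|\leq(70M(f))^m$.
\end{lem}

\begin{proof}
Write $M=M(f)$. By \eqref{eq mesh}, the roots are at least $1/(\sqrt2M)$ apart. Bounding the largest term of $U$ by $1/y$ and the others by an integral, we find $U\leq1/y+\pi\sqrt2M$.

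By \eqref{eq G}, $|\im(f''/f)|\leq2MU$. On the other hand,
\[
\im(f''/f)=\im(G^2+G')=-2U\re G+\im G'.
\]
Hence $|\re G|\leq M+1/(2y)$. For $y\geq1/M$ these bounds give $|G|\leq7M$, and therefore $|f_{ij}'/f_{ij}|\leq9M$.

The modulus $|f_{ij}(x+\ii y)|$ is even in $y$ and nondecreasing in $|y|$. So for every complex $\zeta$,
\begin{align*}
|f_{ij}(\la_i+\zeta)|&\leq\big|f_{ij}(\la_i+\re\zeta+\ii|\im\zeta|+\ii/M)\big|\\
&\leq e^{9M|\zeta|}\,|f_{ij}(\la_i+\ii/M)|\leq e^{9M|\zeta|+1}\,|f_{ij}(\la_i)| .
\end{align*}
The last step uses $\prod_{l\neq i}(1+M^{-2}\la_{il}^{-2})^{1/2}\leq e$, which follows from \eqref{eq mesh}. Cauchy's estimate on the circle $|\zeta|=m/(9M)$ now bounds the quotient by $m!\,e^{m+1}(9M/m)^m\leq(9e^2M)^m\leq(70M)^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm positivity}}
By Lemma~\ref{lem symbol},
\[
w^{R_p}_{ij}(f)=v_p\Big(\frac12+\sum_{m=1}^{n-2}a_m\frac{f_{ij}^{(m)}(\la_i)}{f_{ij}(\la_i)}\Big).
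\]
By Lemmas~\ref{lem symbol} and~\ref{lem derivatives}, the $m$-th term of the sum has modulus at most $(2^{10}\cdot70\cdot24c)^m\leq5^{-m}$. The sum therefore has modulus at most $1/4$. \qed

\section{The smoothing property}\label{sec smoothing}

We now show that the heat flow converts a bound on the Cauchy transform, at a distance from the real axis, into a bound on $M$. This is a finite counterpart of Biane's estimates for free convolution with a semicircular law \cite{Bi}. The proof follows the idea of the nonlinear maximum principles of Constantin and Vicol \cite{CV}: at a maximum, the dissipation grows faster than the maximum itself.

\begin{thm}[Smoothing property]\label{thm smoothing}
Let $r\in\RS$ and $T,K>0$. If $|r'(z)/r(z)|\leq K$ for $\im z\geq TK$, then $M(e^{-TD^2/2}r)\leq12K$.
\end{thm}

\begin{proof}
Put $\eta:=TK$, and let $f=e^{-sD^2/2}r$ with $0\leq s\leq T$. By Proposition~\ref{prop max}, $f\in\RS$.

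If $|\omega|>K$, the roots of $r-r'/\omega$ lie in the half-plane $\im z<\eta$. Hermite polynomials are real-rooted, so by Theorem~\ref{thm Walsh} the same is true of $f-f'/\omega$. Thus $G=f'/f$ satisfies
\begin{equation}\label{eq persistent}
|G(z)|\leq K\qquad\text{for }\im z\geq\eta .
\end{equation}

Fix $m\in\{1,2\}$, and write $L=L(s):=L_m(f)$ and $u_j:=u_j^{(m)}$. We must show that $L(T)\leq12K$. Since $L$ does not increase, we may assume that $L\geq8K$ on $[0,T]$.

At a given time, choose an index $i$ and a sign $\epsilon$ with $\epsilon u_i=L^m$. As $y\downarrow0$ we have $|G(\la_i+\ii y)|\to\infty$. By \eqref{eq persistent}, there is thus a point $z=\la_i+\ii y$ with $0<y<\eta$ and $|G(z)|=L/4$. Put
\[
W:=\sum_j|z-\la_j|^{-2}=\frac{U(z)}y,\qquad
\bar u:=\frac1W\sum_j\frac{u_j}{|z-\la_j|^2}.
\]

\emph{An upper bound for $\bar u$.} By \eqref{eq G}, $\bar u=-\im(f^{(m+1)}/f)/((m+1)U)$ at the point $z$. We have $f''/f=G^2+G'$ and $f'''/f=G^3+3GG'+G''$. Also $|\im G^{m+1}|\leq(m+1)|G|^mU$, and $1/y\leq U\leq|G|$ because $\re z$ is a root. Together with \eqref{eq G}, this gives
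\[
|\bar u|\leq|G|+\frac1{2y}\quad(m=1),\qquad
|\bar u|\leq|G|^2+\frac{|G|}y+\frac2{3y^2}\quad(m=2).
\]
In both cases $|\bar u|\leq(2|G|)^m\leq L^m/2$.

\emph{A lower bound for $W$.} Let $z':=\la_i+\ii\eta$. By \eqref{eq persistent}, $\sum_j|z'-\la_j|^{-2}\leq K/\eta$. The Cauchy--Schwarz inequality gives
\[
\frac L8\leq\frac L4-K\leq|G(z)-G(z')|
\leq\eta\sum_j\frac1{|z-\la_j|\,|z'-\la_j|}\leq\sqrt{K\eta W}.
\]
Hence $W\geq L^2/(64TK^2)$.

\emph{Conclusion.} All the numbers $L^m-\epsilon u_j$ are nonnegative, and the one with $j=i$ is zero. By \eqref{eq evolution},
\[
\epsilon\frac{du_i}{ds}=-\sum_{j\neq i}\frac{L^m-\epsilon u_j}{\la_{ij}^2}
\leq-\sum_j\frac{L^m-\epsilon u_j}{|z-\la_j|^2}
=-W(L^m-\epsilon\bar u)\leq-\frac{L^{m+2}}{128TK^2}.
\]
The function $L^m$ is a maximum of finitely many smooth functions. It is therefore Lipschitz on $[0,T]$, and its derivative obeys the same bound almost everywhere. Since $m\leq2$, we obtain $\frac d{ds}L^{-2}\geq1/(128TK^2)$. Integration over $[0,T]$ gives $L(T)\leq\sqrt{128}\,K\leq12K$.
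\end{proof}

\section{Proofs of the main results}\label{sec proofs}

Throughout this section $p$ and $q$ are centered.

\subsection{A criterion for submodularity}

\begin{prop}\label{prop criterion}
Let $p$ be $\delta_p$-divisible, let $q$ be $\delta_q$-divisible, and let $r\in\RS$. If
\[
M\big(e^{H_h(D)}r\big)\leq\frac{24cn}{\delta_h}\qquad\text{for }h=p\text{ and }h=q,
\]
then \eqref{eq LR} holds for all $k$.
\end{prop}

\begin{proof}
For $s\in[0,2]$ put $s_1:=\min(s,1)$ and $s_2:=s-s_1$. Define $t_1,t_2$ in the same way, and let
\[
f_{s,t}:=e^{t_2R_q(D)}\,e^{s_2R_p(D)}\,e^{t_1H_q(D)}\,e^{s_1H_p(D)}\,r .
\]
The four operators commute. At the corners of $[0,2]^2$ we find $r$, $p\boxplus r$, $q\boxplus r$ and $p\boxplus q\boxplus r$. We claim that $f_{s,t}\in\RS$, and that
\begin{equation}\label{eq claim}
M(f_{s,t})\leq\frac{24cn}{\delta_p}\ \text{ if }s\geq1,\qquad
M(f_{s,t})\leq\frac{24cn}{\delta_q}\ \text{ if }t\geq1 .
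\end{equation}
The two heat flows preserve $\RS$, do not increase $M$, and can be applied in either order. So the claim holds at $(s_1,t_1)$. If $s_2>0$, then $s_1=1$. Theorem~\ref{thm positivity} and Proposition~\ref{prop max} then show that $e^{s_2R_p(D)}$ keeps $f_{s_1,t_1}$ in $\RS$ and does not increase $M$. The same argument next applies to $e^{t_2R_q(D)}$ if $t_2>0$. This proves the claim.

On each of the four unit squares that make up $[0,2]^2$, the family $f_{s,t}$ is generated by some $A\in\{H_p,R_p\}$ and some $B\in\{H_q,R_q\}$. The weights of $H_p$ and $H_q$ are the constants $v_p/2$ and $v_q/2$. Those of $R_p$ and $R_q$ are positive on the squares where they occur, by \eqref{eq claim} and Theorem~\ref{thm positivity}.

Since $\la_{ij}>0$ for $i\leq k<j$, formula \eqref{eq cut} gives $\partial_s\partial_tS_k(f_{s,t})\leq0$ on each square. Integrating over the four squares and adding the results, we obtain \eqref{eq LR}.
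\end{proof}

\subsection{Proofs of Theorem~\ref{thm main}, Corollary~\ref{cor main} and Theorem~\ref{thm regular}}
We will use that both sides of \eqref{eq LR} are continuous in $r$.

\begin{proof}[Proof of Theorem~\ref{thm main}]
If $\tilde r\in\RS$ tends to $r$, then $\mathcal G_{\tilde r}\to\mathcal G_r$ uniformly on the half-planes in \eqref{eq hyp}. It is therefore enough to treat $r\in\RS$ under the weaker bound $|\mathcal G_r|\leq2c/\delta_h$ on these half-planes.

Take $K:=2cn/\delta_h$ and $T:=v_h/2$. Then $TK=cnv_h/\delta_h\geq c\,\sigma(h)^2/\delta_h$, so $|r'/r|\leq K$ for $\im z\geq TK$. Theorem~\ref{thm smoothing} gives $M(e^{H_h(D)}r)\leq24cn/\delta_h$, and Proposition~\ref{prop criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor main}]
Write $\delta=\delta_h$ and $\sigma=\sigma(h)$, and let $\im z\geq c\sigma^2/\delta$. We check \eqref{eq hyp}.

In case (1), the points within distance $2\delta/c$ of $\re z$ are covered by $4/c$ closed intervals of length $\delta$. Separating the roots in these intervals from the others, we get
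\[
|\mathcal G_r(z)|\leq\frac4c\cdot\frac{c^3\sigma^2}{8\delta^2}\cdot\frac{\delta}{c\sigma^2}+\frac c{2\delta}=\frac c\delta .
\]
In case (2), $|\mathcal G_r(z)|\leq1/\im z\leq\delta/(c\sigma^2)\leq c/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm regular}]
The heat flow does not increase $M$. By Proposition~\ref{prop criterion}, it suffices to show that $M(r)\leq24cn/\delta$.

In case (1) this follows from $|u_i^{(m)}|\leq\big(\sum_{j\neq i}|\la_{ij}|^{-1}\big)^m$.

In case (2) we may assume that $r_0\in\RS$. We have $r=e^{-TD^2/2}r_0$ with $T=\sigma(H)^2/(n-1)$. For $K:=\sqrt{n/T}$ and $\im z\geq TK$, we have $|r_0'/r_0|\leq n/(TK)=K$. Theorem~\ref{thm smoothing} gives $M(r)\leq12K\leq12n/\sigma(H)\leq12cn/\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm gap}}
We may move the roots of $r$ slightly away from the gap, keeping $\la_k(r)$ and $\la_{k+1}(r)$ fixed. So we assume that $r\in\RS$. Put $\delta:=cg$ and
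\[
f_{s,t}:=e^{sA_p(D)+tA_q(D)}r,\qquad(s,t)\in[0,1]^2 .
\]
This time the roots may leave the real axis, and individual weights may be large. We first locate the roots, and then estimate the sum in \eqref{eq cut} as a whole.

\begin{lem}\label{lem location}
Every root of $f_{s,t}$ is within distance $g/4000$ of a root of $r$.
\end{lem}

\begin{proof}
Let $\rho:=2^{11}\delta$, and give $\mathcal P$ the norm $\|\sum_j h_jx^j\|=\sum_j|h_j|\rho^j$. Then $\|Y_{x^n}\|\leq\rho$ and $\|D\|\leq n/\rho$. By Lemma~\ref{lem symbol} and the bound $nv_p\leq2\delta^2$,
\[
\|A_p'(D)\|\leq\frac{nv_p}\rho\sum_{m\geq0}2^{-m}\leq\delta .
\]
The same holds for $q$. By Lemma~\ref{lem pencil}, the roots of $e^{sA_p(D)+tA_q(D)}x^n$ have modulus at most $\rho+2\delta\leq g/4000$. The convolution of this polynomial with $r$ is $f_{s,t}$, so Theorem~\ref{thm Walsh} gives the result.
\end{proof}

By continuity in $(s,t)$, exactly $k$ roots of $f_{s,t}$ have real part larger than the midpoint of the gap. Let $\Up$ index these roots and let $\Lo$ index the others. For $i\in\Up$ and $j\in\Lo$,
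\begin{equation}\label{eq distances}
d_{ij}:=\re\la_{ij}\geq g-\frac g{2000},\qquad|\im\la_{ij}|\leq\frac g{2000}.
\end{equation}
Put $\Lambda:=\sum_{i\in\Up,\,j\in\Lo}d_{ij}^{-3}$. When $f=f_{s,t}$ has simple roots, define for $0\leq m,m'\leq n-2$
\[
\Sigma_{m,m'}:=\sum_{i\in\Up,\ j\in\Lo}\frac1{\la_{ij}^3}\cdot\frac{f_{ij}^{(m)}(\la_i)}{f_{ij}(\la_i)}\cdot\frac{f_{ij}^{(m')}(\la_j)}{f_{ij}(\la_j)} .
\]

\begin{lem}\label{lem divided}
We have $|\Sigma_{m,m'}|\leq8(m+1)(m'+1)(8n/g)^{m+m'}\Lambda$.
\end{lem}

\begin{proof}
Let $e_a(i)$ be the elementary symmetric polynomial of degree $a$ in the numbers $1/\la_{il}$, $l\neq i$. Removing the variable with $l=j$ gives
\[
\frac{f_{ij}^{(m)}(\la_i)}{f_{ij}(\la_i)}=m!\sum_{a=0}^m(-\la_{ij})^{a-m}e_a(i).
\]
Hence $\Sigma_{m,m'}=m!\,m'!\sum_{a\leq m,\,b\leq m'}\pm Z_{a,b}$, where
\[
Z_{a,b}:=\sum_{i\in\Up,\ j\in\Lo}\frac{e_a(i)\,e_b(j)}{\la_{ij}^N},\qquad N:=3+m-a+m'-b .
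\]

Expand $e_a(i)$ and $e_b(j)$ into monomials. Let $I$ consist of $i$ and the $a$ indices in the first monomial, and let $J$ consist of $j$ and the $b$ indices in the second. For fixed $(I,J)$, the sum over $i\in I\cap\Up$ and $j\in J\cap\Lo$ is a double divided difference of
\[
\Psi(x,y):=(x-y)^{-N}\prod_{l\in I\cap\Lo}(x-\la_l)^{-1}\prod_{l\in J\cap\Up}(y-\la_l)^{-1}.
\]
Its nodes are $(\la_i)_{i\in I\cap\Up}$ in the variable $x$ and $(\la_j)_{j\in J\cap\Lo}$ in the variable $y$.

Let $i_0\in I\cap\Up$ minimize $\re\la_i$, and let $j_0\in J\cap\Lo$ maximize $\re\la_j$. Suppose that $x$ and $y$ are within $g/8$ of the convex hulls of their nodes. By \eqref{eq distances}, $|x-y|\geq d_{i_0j_0}/2$, and every linear factor in the denominator of $\Psi$ has modulus at least $g/8$. So
\[
|\Psi(x,y)|\leq8\,d_{i_0j_0}^{-3}\,(8/g)^{N-3+|I\cap\Lo|+|J\cap\Up|}.
\]
By the Hermite--Genocchi formula, a divided difference of order $\nu$ is an average of the $\nu$-th derivative divided by $\nu!$, over the convex hull of the nodes. Here the orders are $|I\cap\Up|-1$ and $|J\cap\Lo|-1$. Cauchy's estimates with radius $g/8$ therefore bound the contribution of $(I,J)$ by
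\[
8\,d_{i_0j_0}^{-3}(8/g)^{N-3+a+b}=8\,d_{i_0j_0}^{-3}(8/g)^{m+m'}.
\]

At most $n^{a+b}/(a!\,b!)$ pairs $(I,J)$ have a given $(i_0,j_0)$. Since $m!\,n^a/a!\leq n^m$ and $m'!\,n^b/b!\leq n^{m'}$, we get $m!\,m'!\,|Z_{a,b}|\leq8(8n/g)^{m+m'}\Lambda$. Summing over $a$ and $b$ gives the bound.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm gap}]
Let $\Phi(s,t):=\sum_{i\in\Up}\la_i$. The two groups of roots stay apart, so $\Phi$ is real-analytic on $[0,1]^2$. It is real-valued, and at the four corners it equals $S_k(f_{s,t})$.

Suppose that $f_{s,t}$ has simple roots. By Lemma~\ref{lem symbol}, with coefficients $a_m$ for $p$ and $a'_m$ for $q$,
\[
\sum_{i\in\Up,\ j\in\Lo}\frac{w_{ij}^{A_p}w_{ji}^{A_q}}{\la_{ij}^3}
=v_pv_q\sum_{m,m'}a_ma'_{m'}\Sigma_{m,m'} .
\]
By \eqref{eq distances}, $|\Sigma_{0,0}-\Lambda|\leq\Lambda/100$. Put $\varepsilon:=2^{13}c<10^{-3}$. By Lemmas~\ref{lem symbol} and~\ref{lem divided}, the terms with $(m,m')\neq(0,0)$ have total modulus at most
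\[
8\Lambda\sum_{(m,m')\neq(0,0)}(m+1)(m'+1)\varepsilon^{m+m'}=8\Lambda\big((1-\varepsilon)^{-4}-1\big)\leq\frac{4\Lambda}{100}.
\]
The same estimates hold with $p$ and $q$ exchanged. Formula \eqref{eq cut} thus gives
\[
\big|\partial_s\partial_t\Phi+2v_pv_q\Lambda\big|\leq\tfrac1{10}\,v_pv_q\Lambda .
\]
By \eqref{eq distances}, $0<\Lambda\leq1.01\,k(n-k)/g^3$. Therefore
\[
0\leq-\partial_s\partial_t\Phi\leq\frac{3k(n-k)\,v_pv_q}{g^3}.
\]

The discriminant of $f_{s,t}$ is a polynomial in $(s,t)$ that does not vanish at $(0,0)$. So the last inequalities hold on a dense subset of $[0,1]^2$, and then everywhere by continuity. Integrating them over the square and substituting $v_h=\sigma(h)^2/(n-1)$ proves the theorem.
\end{proof}

\end{document}
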